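# Classical pressure splitting for the Navier–Stokes equations: stability up to order three, a sharp order barrier, and decoupled schemes up to order six

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study IMEX-BDF time discretizations with no-slip walls in which the pressure is extrapolated, so that velocity and pressure decouple. On every smooth bounded domain, we prove unconditional finite-time linear stability and full-order nonlinear convergence of the classical second- and third-order schemes. This covers consistent splitting, rotational pressure correction and the Karniadakis–Israeli–Orszag scheme. The result is sharp: for every time step, fourth-order extrapolation is unstable on every smooth domain, and third-order extrapolation is unstable on every polygon and polyhedron. A damped extrapolation gives stable decoupled schemes of orders four, five and six. We also show that the classical second-order scheme need not be stable uniformly in time.

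## 1. Introduction

Consider
$$\partial_tU-\nu\Delta U+U\cdot\nabla U+\nabla\pi=f,\qquad \operatorname{div}U=0,\qquad U|_{\partial\Omega}=0 \tag{NS}$$
on a bounded connected domain $\Omega$ in $\mathbb R^2$ or $\mathbb R^3$.

Ding, Luo and Mao [1] analyse IMEX-BDF schemes of orders one to six for (NS). Each of their steps solves a coupled Stokes system. In practice the pressure is often extrapolated as well. A step then costs one scalar Helmholtz solve per velocity component and one Poisson solve. The classical schemes of this kind are the Karniadakis–Israeli–Orszag (KIO) scheme [2, 3], rotational pressure correction [4], and consistent splitting [5, 6]. Their stability with extrapolation of order two or more is a long-standing open problem [5, 7].

**Previous results.**

* For *first-order* extrapolation, Guermond and Shen [5] proved stability of consistent splitting, and Liu, Liu and Pego [9] proved stability and convergence for (NS) on $C^3$ domains. BDF2 rotational pressure correction with first-order extrapolation has order $3/2$ in $H^1$ [8].
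* For classical higher-order extrapolation, there are normal-mode analyses in special geometries and numerical tests [2, 3, 6, 10]. At third order the evidence is mixed: [10] reports stability at large steps, while [12] reports instability. The second-order problem was still recorded as open in September 2026 [13].
* The strongest general theorems are those of Huang and Shen [11, 12], who change the scheme. They shift the BDF formula to $t_{n+\beta}$, with $\beta=3,6,9$, and prove finite-time stability and convergence of orders $2,3,4$ for the time-discrete problem on $C^3$ domains.

**What is new.** We settle the time-discrete problem for the unmodified schemes on smooth domains, and we raise the highest proved order of a decoupled scheme from four to six.

As in [11, 12], space is not discretized, and the nonlinear error constants depend on $\nu$. Except where polygons and polyhedra are named, $\Gamma=\partial\Omega$ is $C^\infty$. We do not decide the stability of second-order extrapolation on polygons.

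We use the Stokes pressure of [9] and the standard generating-function method for multistep schemes (see [15]). The main new step reduces the scheme to a scalar function of the Dirichlet-to-Neumann operator, with a remainder one full order lower, uniformly in the time step. This precision is needed because the third-order symbol vanishes on the unit circle.

## 2. Schemes and results

Let $\|\cdot\|$ be the $L^2(\Omega)$ norm. Let $X$ be the vector fields in $H^2\cap H^1_0$, normed by $\|\Delta u\|$. Let $Q$ be the orthogonal projection onto $\nabla H^1(\Omega)$, and let $P=I-Q$. The Stokes pressure gradient is
$$Bu=Q(\Delta u-\nabla\operatorname{div}u).$$
It is the gradient of a harmonic function, and $B:X\to L^2$ is bounded.

Let $\tau>0$ be the step, $t_n=n\tau$, and $(Sv)^n=v^{n-1}$. For $\Pi\in\{I,P\}$ put
$$\delta(\zeta)=\sum_{j=1}^k\frac{(1-\zeta)^j}{j}=\sum_{j=0}^k\delta_j\zeta^j,\qquad Du^n=\frac1\tau\Big(\delta_0u^n+\sum_{j=1}^k\delta_j\Pi u^{n-j}\Big).$$
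Fix $1\le q\le k\le6$ and $0\le\rho<1$. Given $u^j\in X$ and $\bar p^j=p^j\in H^1$ for $0\le j<k$, solve for $n\ge k$:
$$Du^n-\nu\Delta u^n+\nabla\bar p^n=g^n,\qquad u^n|_\Gamma=0,\tag{1}$$
$$\nabla p^n=\nu Bu^n+Qh^n,\tag{2}$$
$$(1-\rho S)^q(p-\bar p)^n=(1-S)^qp^n.\tag{3}$$
The value $p^n$ cancels in (3), so $\bar p^n$ is explicit. For $\rho=0$ it is the classical extrapolation of order $q$. Applying $Q$ to (1) shows that (2) is equivalent to
$$\nabla(p^n-\bar p^n+\nu\operatorname{div}u^n)=Q(Du^n-g^n+h^n).\tag{2'}$$

For (NS), write $\hat v=v-(1-S)^kv$, and let $\mathcal N^n$ be either $\hat u^n\cdot\nabla\hat u^n$ or $\widehat{(u\cdot\nabla u)}{}^n$. The classical schemes have $\rho=0$ and the following data.

| Scheme | $\Pi$ | $g^n$ | $h^n$ |
|---|---|---|---|
| Consistent splitting | $I$ | $f(t_n)-\mathcal N^n$ | $g^n$ |
| Rotational pressure correction | $P$ | $f(t_n)-\mathcal N^n$ | $g^n$ |
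| KIO | $P$ | $P(f(t_n)-\mathcal N^n)$ | $0$ |

In each case $u^n$ is the velocity that satisfies the no-slip condition. For KIO, $p^n$ is only the Stokes part of the pressure.

Call the scheme **admissible** in either of two cases:

* **classical:** $q\le k\le3$, $\rho=0$, and $\Pi\in\{I,P\}$;
* **damped:** $q=k\in\{4,5,6\}$, $\rho=(k-3)/(k-2)$, and $\Pi=I$.

Damping multiplies the leading extrapolation error by $(1-\rho)^{-k}$. A related trade of error constant for stability appears in [16].

Set $u_\sharp=(1-S+S^2)u$ if $q=3$, and $u_\sharp=u$ otherwise. Define
$$\mathcal E_N(u)=\nu\max_{n\le N}\|\nabla u^n\|^2+\tau\sum_{n=k}^N\big(\|Du^n\|^2+\nu^2\|\Delta u^n_\sharp\|^2\big),$$
$$\mathcal I(u,p)=\nu\|\nabla u^0\|^2+\sum_{j<k}\big(\tau^{-1}\|u^j-u^0\|^2+\tau\nu^2\|\Delta u^j\|^2+\tau\|\nabla p^j\|^2\big).$$

**Theorem 1 (unconditional stability).** There are $C,\eta,\tau_0>0$, depending only on $\Omega$, with the following property. For every admissible scheme, all $\nu,\tau>0$, and every solution of (1)–(3) with $\operatorname{div}u^0=0$,
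$$\mathcal E_N(u)\le Ce^{\eta\nu t_N}\Big(\mathcal I(u,p)+\tau\sum_{n=k}^N(\|g^n\|^2+\|h^n\|^2)\Big).$$
If $q\ne3$ and $\nu\tau\le\tau_0$, the exponential factor can be omitted.

**Theorem 2 (convergence).** Let $(U,\pi)$ solve (NS), with
$$U\in C^{k+1}([0,T];L^2)\cap C^k([0,T];X),\qquad \pi\in C^k([0,T];H^1).$$
Apply an admissible scheme with data from the table. Put $e^n=u^n-U(t_n)$ and $e_p^n=p^n-\pi(t_n)$; for KIO, replace $\pi$ here by the potential of $\nu BU$. Suppose $e^0=0$ and $\mathcal I(e,e_p)\le C_0\tau^{2q}$. Then, for all sufficiently small $\tau$ and all $t_N\le T$,
$$\mathcal E_N(e)+\tau\sum_{n=k}^N\|e_p^n\|^2_{L^2/\mathbb R}\le C\tau^{2q},$$
with $C$ independent of $\tau$. In particular, $q=k$ gives the full order $k$.

For $g=h=0$, the form (1), (2′), (3) makes sense on Lipschitz domains, with $u^n\in H^1_0$ and mean-zero $p^n\in L^2$.

**Theorem 3 (order barrier).** Let $\rho=0$, $g=h=0$ and $\Pi\in\{I,P\}$. In each case below, for all $\nu,\tau>0$, there is a solution with zero starting velocities and $\sup_nR^{-n}\|\nabla u^n\|=\infty$.

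1. $\Omega$ is smooth, $q\ge4$, and $1<R<1/(2\sin\frac{\pi}{2q})$. The starting pressures can be taken smooth.
2. $\Omega$ is a Lipschitz polygon or polyhedron, $q\ge3$, and $R>1$ is a suitable constant depending only on $\Omega$ and $q$.

**Theorem 4 (the exponential factor is necessary).** Let $\nu,\tau>0$ be arbitrary. Classical consistent splitting with $g=h=0$ has a smooth, exponentially growing solution

1. for $k=q=2$, on some smooth bounded planar domain;
2. for $k=q=3$, on the unit ball of $\mathbb R^3$.

## 3. The boundary symbol

We use the standard stability properties of BDF methods [14]. For $|\zeta|\le1$,
$$|\delta(\zeta)|\asymp|1-\zeta|,\qquad|\arg\delta(\zeta)|\le\pi-\alpha_k,\tag{4}$$
where $\alpha_1,\dots,\alpha_6$ can be taken as $90^\circ,90^\circ,86^\circ,73^\circ,51^\circ,17^\circ$.

Let $\tilde\delta=\delta(\zeta)$ if $\Pi=I$, and $\tilde\delta=\delta_0$ if $\Pi=P$. Let $\varepsilon=|1-\zeta+\zeta^2|$ if $q=3$, and $\varepsilon=1$ otherwise. For $s\ge0$, using principal square roots, put
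$$w=\Big(\frac{1-\zeta}{1-\rho\zeta}\Big)^q,\quad m=\sqrt{1+s\delta},\quad a=\sqrt{1+s\tilde\delta},\quad\Phi(\zeta,s)=\frac{a(a+1)}{m+1}+w.$$

**Lemma 5.** For an admissible scheme and any $r_0>0$, there is $c>0$ such that
$$|\Phi(\zeta,s)|\ge c\,\frac{\varepsilon+s}{\sqrt{1+s}}\qquad(|\zeta|\le1,\ |1-\zeta|\ge r_0,\ s\ge0).$$

*Proof.* Write $x=1-\zeta$. Since $\Phi(1,s)>0$, we may assume $x\ne0$, and by conjugation $\operatorname{Im}x\ge0$. We first show that the only zero occurs for $q=3$, $s=0$ and $\zeta=\zeta_0:=e^{-i\pi/3}$.

*Step 1: $\operatorname{Im}\delta\ge0$.* On $|\zeta|=1$ put $t=|x|^2$. Then $x^2=t(x-1)$, so
$$\operatorname{Im}x^j=\omega_j\operatorname{Im}x,\qquad\omega_0=0,\quad\omega_1=1,\quad\omega_{j+1}=t(\omega_j-\omega_{j-1}).\tag{5}$$
For $k=1,\dots,6$, the ratio $\operatorname{Im}\delta/\operatorname{Im}x$ therefore equals
$$1,\qquad1+\frac t2,\qquad1+\frac t6+\frac{t^2}3,\qquad1+\frac{t(2-2t+3t^2)}{12},$$
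$$\frac{60+10t+2t^2-21t^3+12t^4}{60},\qquad\frac{(t-2)^2(10t^3+12t^2+17t+15)+7t^2+2t}{60}.$$
All six are positive for $t\ge0$; for the fifth, use $12t^4-21t^3>-12$. The maximum principle on the half-disc gives the claim.

*Step 2: $\Pi=I$.* Here $\Phi=m+b^q$, where $1/b=\rho+(1-\rho)/x$. Since $\operatorname{Re}(1/x)\ge\frac12$, we have $\operatorname{Re}(1/b)\ge(1+\rho)/2$. Both $\varphi=\arg b$ and $\psi=\arg m$ lie in $[0,\pi/2)$. At a zero of $\Phi$,
$$q\varphi\ge\pi+\psi,\qquad|m|=|b|^q,\qquad|b|\le\frac{2\cos\varphi}{1+\rho}.\tag{6}$$
This is impossible for $q\le2$.

For $q=3$, concavity of the cosine gives $|b|\le1-\psi/\sqrt3$. Since $\cot\alpha_3<\frac14$,
$$1\le\operatorname{Re}m^2+\tfrac14\operatorname{Im}m^2\le|m|^2(1+\psi/2)\le(1-\psi/\sqrt3)(1+\psi/2).$$
Hence $\psi=0$ and $m=1$. Thus $s=0$ and $\zeta=\zeta_0$.

For $q=4,5,6$, (6) gives $|m|^2<0.63,\ 0.75,\ 0.89$, respectively. But $|m|^2=|1+s\delta|\ge\sin\alpha_k$, which excludes $q=4,5$. For $q=6$,
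$$\tfrac14|\operatorname{Im}(1/x)|=|\operatorname{Im}(1/b)|\ge\tfrac78\tan\tfrac\pi6>\tfrac12,$$
so $|x|<\frac12$. The logarithmic series then gives $|\delta+\log\zeta|\le|x|/224$ and $|\delta|\ge|x|/2$. Hence $\operatorname{Re}\delta\ge-|\delta|/112$, so $|1+s\delta|>0.99$. This is a contradiction.

*Step 3: $\Pi=P$.* Now $a\ge1$ is real. Put $\varphi=\arg x$ and $\psi=\arg(1+m)\in[0,47^\circ]$. A zero satisfies
$$x^q=-\frac{a(a+1)}{1+m},\qquad q\varphi=\pi-\psi.$$
This excludes $q=1$. For $q=2$ it gives $|x|\le2\sin(\psi/2)<1$. Then $|\delta|\le\delta_0$, so $|m|\le a$ and $|x|^2\ge a\ge1$, a contradiction.

Let $q=k=3$. The case $s=0$ is immediate. For large $s$ there are no zeros in the closed disc. By the argument principle, it suffices to exclude zeros with $|\zeta|=1$ and $a>1$.

At such a zero, $t=4\cos^2\varphi\ge1$. Also $\operatorname{Re}\delta=t^2(2t-3)/12$. If $t\ge2$, then $\psi<\pi/4$, so $\varphi>\pi/4$ and $t<2$. Thus $t=1+v$ with $0\le v<1$.

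Eliminating $m$ from $m^2-1=\frac6{11}(a^2-1)\delta$ gives
$$11a\big(a(a+1)+2x^3\big)=(a-1)(6x^7+3x^8+2x^9).$$
Take imaginary parts of this equation, and of this equation divided by $x^3$. By (5),
$$22av=(a-1)t^2H,\qquad11a^2(a+1)v=(a-1)t^4G,\tag{7}$$
where
$$H=9+6v-12v^2-6v^3-v^4+2v^5,\qquad G=9+v-v^2-2v^3.$$
In particular $v>0$. We exclude three ranges.

* If $v\le\frac18$, then $0<G\le H\le10$. The first equation gives $a-1>\frac32v$, so $a(a+1)>2+\frac92v$. The quotient of the equations gives $a(a+1)=2t^2G/H\le2+\frac{17}4v$.
* If $\frac18\le v\le\frac34$, use $G\le\frac{37}4$ and $a^2(a+1)>11(a-1)$. (For $a\ge1$, the minimum of $a^3+a^2-11a+11$ exceeds $0.05$.) The second equation gives $(1+v)^4>13v$. But $(1+v)^4-13v$ is convex and negative at both endpoints.
* If $\frac34\le v<1$, then $H\le9+6v-12v^2-5v^3<5$ and $t^2\le\frac{49}{12}v$. So $t^2H<22v$, contradicting the first equation.

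*Step 4: the lower bound.* For large $s$, $|\Phi|\asymp\sqrt s$. By compactness, it remains to treat $q=3$ near $(\zeta_0,0)$. Write $\zeta=\zeta_0e^{-\xi}$ with $\operatorname{Re}\xi\ge0$. Then
$$e^{-i\pi/3}\Phi=3\xi+c_*s+O(|\xi|^2+s^2),\qquad c_*=\tfrac14e^{-i\pi/3}(3\tilde\delta-\delta)\big|_{\zeta_0}.\tag{8}$$
We have $\operatorname{Re}c_*=13/24$ for $\Pi=I$, and $\operatorname{Re}c_*=5/12$ for $\Pi=P$. Both are positive, so $|\Phi|\ge c(|\xi|+s)$ near this point. Finally, $\varepsilon\asymp|\xi|$. ∎

## 4. The resolvent estimate

Dividing (1) and (2) by $\nu$ reduces the linear problem to $\nu=1$ with step $\nu\tau$. So let $\nu=1$, and put
$$z=\delta/\tau,\qquad\tilde z=\tilde\delta/\tau,\qquad L(\zeta)=zP+\tilde zQ-\Delta+(1-w)B.$$

**Proposition 6.** There are $C,\eta,\tau_0>0$ such that, for every admissible scheme, every $\tau>0$ and $|\zeta|\le e^{-\eta\tau/2}$, the operator $L(\zeta):X\to L^2$ is invertible and
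$$|z|\|u\|+|\tilde z|\|Qu\|+\varepsilon\|\Delta u\|\le C\|L(\zeta)u\|.\tag{9}$$
If $q\neq3$ and $\tau\le\tau_0$, this holds for all $|\zeta|\le1$.

The pairings $(\cdot,\cdot)$ on $\Omega$ and $\langle\cdot,\cdot\rangle$ on $\Gamma$ are bilinear. By (4), $|zA+A'|\asymp|z|A+A'$ for numbers $A,A'\ge0$, and likewise for $\tilde z$. In particular,
$$|z|\|v\|+|z|^{1/2}\|\nabla v\|+\|v\|_{H^2}\le C\|(z-\Delta)v\|\qquad(v\in X).\tag{10}$$

Throughout this section, $|\zeta|\le1$, $f=L(\zeta)u$, $d=\operatorname{div}u$ and $\nabla p=Bu$. Since $Q\Delta u=\nabla d+\nabla p$,
$$\tilde zQu-\nabla d-w\nabla p=Qf.\tag{11}$$

### 4.1. Near $\zeta=1$

Let $f_0=f+wBu$, so that $\tilde zQu-\nabla d=Qf_0$. Pairing with $-\nabla\bar d$ gives
$$\tilde z\|d\|^2+\|\nabla d\|^2=-(f_0,\nabla\bar d).$$
Hence $\|\nabla d\|+|\tilde z|\|Qu\|\le C\|f_0\|$.

Next, $zPu-P\Delta u=Pf_0$. Regularity for the stationary Stokes problem [18, Ch. I, §2] gives
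$$\|\Delta u\|\le C(\|P\Delta u\|+\|\nabla d\|)\le C(|z|\|Pu\|+\|f_0\|).$$
Pairing the same equation with $P\bar u$ gives
$$z\|Pu\|^2+\|\nabla u\|^2=(f_0,P\bar u)-(\Delta u,Q\bar u).$$
Since $|z|\le C|\tilde z|$, we obtain $|z|^2\|Pu\|^2\le C\|f_0\|(|z|\|Pu\|+\|f_0\|)$. Therefore
$$|z|\|u\|+|\tilde z|\|Qu\|+\|\Delta u\|\le C\|f_0\|\le C\|f\|+C|w|\|\Delta u\|.$$
As $w(1)=0$, there is $r_0>0$ such that (9) holds for $|1-\zeta|\le r_0$ and every $\tau$.

### 4.2. Boundary layers

In §§4.2–4.4 assume $|1-\zeta|\ge r_0$ and $\tau\le1$. Then $|z|\asymp|\tilde z|\asymp\tau^{-1}$.

Let $\Lambda$ be the Dirichlet-to-Neumann operator of the Laplacian. We use these standard facts [17, Ch. 7]. It is self-adjoint and nonnegative on $L^2(\Gamma)$, with a real orthonormal eigenbasis. Its kernel consists of the constants. It is a classical pseudodifferential operator of order one, with the same principal symbol as $\sqrt{-\Delta_\Gamma}$.

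Let $\Lambda^{-1}$ vanish on constants, and let $\Psi^j$ denote the operators of order $j$. The symbol calculus gives
$$K:=-\Lambda^{-1}\Delta_\Gamma-\Lambda\in\Psi^0,\qquad\Delta_\Gamma Z+Z\Lambda^2\in\Psi^1\quad\text{for }Z\in\Psi^0.\tag{12}$$
With $\mathbf n$ the outward normal, define
$$\mathcal R\psi=\nabla_\Gamma\Lambda^{-1}\psi-\mathbf n\psi.$$
Its Cartesian components belong to $\Psi^0$. By spectral calculus, set
$$M=(\tau^{-1}+\Lambda^2)^{1/2},\qquad\mu=(z+\Lambda^2)^{1/2},\qquad\tilde\mu=(\tilde z+\Lambda^2)^{1/2}.$$
On each eigenspace, the real parts and moduli of $\mu$ and $\tilde\mu$ are uniformly comparable to $M$.

Let $y$ be the distance to $\Gamma$. Let $\chi(y)$ be a smooth cutoff, supported in a collar of $\Gamma$ and equal to one near $y=0$. In the collar, the volume element is $J\,d\Gamma\,dy$ with $J=1+O(y)$, and
$$\nabla=\nabla_\Gamma-\mathbf n\partial_y+yA_1,\qquad\Delta=\partial_y^2+\Delta_\Gamma+(\partial_y\log J)\partial_y+yA_2.\tag{13}$$
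Here $A_j$ is a tangential differential operator of order $j$ with smooth coefficients.

Let $\ell$ be one of $\mu,\tilde\mu,\Lambda$, and let $z_\ell=\ell^2-\Lambda^2\in\{z,\tilde z,0\}$. When $\ell=\Lambda$, we apply it only to mean-zero functions.

**Lemma 7.** Fix $Z\in\Psi^0$, and let $W=\chi Ze^{-y\ell}\vartheta$ with $\vartheta\in H^{1/2}(\Gamma)$. Uniformly in $\tau$ and $\zeta$,
$$\|W\|+\|y(z_\ell-\Delta)W\|\le C\|\ell^{-1/2}\vartheta\|_\Gamma,\tag{14}$$
$$\|\nabla W\|+\|(z_\ell-\Delta)W\|\le C\|\ell^{1/2}\vartheta\|_\Gamma.\tag{15}$$
Moreover, for smooth $\psi$ and $V=\chi\mathcal Re^{-y\mu}\psi$,
$$\Big|\big(\nabla(\chi e^{-y\ell}\vartheta),V\big)-\Big\langle\frac{\Lambda-\ell}{\ell+\mu}\vartheta,\psi\Big\rangle\Big|\le C\|\ell^{-1/2}\vartheta\|_\Gamma\|M^{-1/2}\psi\|_\Gamma.\tag{16}$$

*Proof.* By density, take $\vartheta$ smooth. Put $\alpha=e^{-y\ell}\vartheta$. Since $\operatorname{Re}\ell\asymp|\ell|\ge c(1+\Lambda)$, expansion in eigenfunctions gives
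$$\int_0^\infty\|y^j\ell^i\alpha\|_\Gamma^2\,dy\le C\|\ell^{i-j-1/2}\vartheta\|^2_\Gamma\qquad(0\le i,j\le2).\tag{17}$$
We have
$$(z_\ell-\partial_y^2-\Delta_\Gamma)Z\alpha=-(Z\Lambda^2+\Delta_\Gamma Z)\alpha.$$
So (12) and (13) give, at each $y$,
$$\|(z_\ell-\Delta)W\|_\Gamma\le C(\|\ell\alpha\|_\Gamma+y\|\ell^2\alpha\|_\Gamma),\qquad\|\nabla W\|_\Gamma\le C\|\ell\alpha\|_\Gamma.$$
Now (17) proves (14) and (15).

For (16), use (13) to write, for all $y>0$,
$$\chi J\nabla(\chi\alpha)=\nabla_\Gamma\alpha+\mathbf n\ell\alpha+r,\qquad\|r\|_\Gamma\le C(\|\alpha\|_\Gamma+y\|\ell\alpha\|_\Gamma).$$
Integration by parts on $\Gamma$ gives
$$\langle\nabla_\Gamma\alpha+\mathbf n\ell\alpha,\mathcal Re^{-y\mu}\psi\rangle=\langle(\Lambda-\ell+K)\alpha,e^{-y\mu}\psi\rangle.$$
Integrate over $y>0$. The term $\Lambda-\ell$ gives the main term of (16). The terms with $K$ and $r$ are bounded by (17). ∎

### 4.3. Reduction to the boundary

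Let $\phi=p|_\Gamma$, normalized to have mean zero, and let $\theta=d|_\Gamma$. Set
$$F=\|f\|+\|\nabla u\|+\|\Lambda^{-1/2}\phi\|_\Gamma+\|M^{-1/2}\theta\|_\Gamma.$$
Pairing (11) with $-\nabla v$ gives
$$\tilde z(d,v)+(\nabla d,\nabla v)+w\langle\Lambda\phi,v\rangle=-(f,\nabla v)\qquad(v\in H^1).\tag{18}$$

Put $p_0=\chi e^{-y\Lambda}\phi$ and $d_0=\chi e^{-y\tilde\mu}\theta$. The differences $p-p_0$ and $d-d_0$ lie in $H^1_0$. They satisfy
$$\Delta(p-p_0)=-\Delta p_0,\qquad(\tilde z-\Delta)(d-d_0)=\operatorname{div}f-(\tilde z-\Delta)d_0.$$
The energy estimate, Hardy's inequality $\|v/y\|\le C\|\nabla v\|$ on $H^1_0$, and (14) give
$$\|\nabla(p-p_0)\|+\|\nabla(d-d_0)\|\le CF.\tag{19}$$

*First boundary relation.* Take $v=\chi e^{-y\tilde\mu}\psi$ in (18). Green's formula gives
$$\langle\tilde\mu\theta+w\Lambda\phi,\psi\rangle=-(f,\nabla v)-(d,(\tilde z-\Delta)v).$$
By (15) and duality,
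$$\|M^{-1/2}(\tilde\mu\theta+w\Lambda\phi)\|_\Gamma\le CF.\tag{20}$$

*Second boundary relation.* Since $u|_\Gamma=0$, we have $\partial_ju_i=\mathbf n_j\partial_{\mathbf n}u_i$ on $\Gamma$. Hence $\theta=\mathbf n\cdot\partial_{\mathbf n}u$. For smooth $v$, antisymmetry gives
$$(\nabla p,\nabla v)=\sum_{i,j}\int_\Omega\partial_j(\partial_ju_i-\partial_iu_j)\,\partial_iv=\langle\partial_{\mathbf n}u,\nabla_\Gamma v\rangle.$$
Choose for $v$ the harmonic extension of $\Lambda^{-1}\psi$. This yields the exact identity
$$\langle\phi-\theta,\psi\rangle=\langle\partial_{\mathbf n}u,\mathcal R\psi\rangle.\tag{21}$$

Let $\kappa=1-z/\tilde z$ and $\beta=1-w+\kappa w$; both are bounded. Eliminating $Qu$ from $L(\zeta)u=f$ by (11) gives
$$(z-\Delta)u+\kappa\nabla d+\beta\nabla p=f-\kappa Qf.\tag{22}$$
Apply Green's formula to (21), with $V$ as in Lemma 7. By (22),
$$\langle\phi-\theta,\psi\rangle=(u,(z-\Delta)V)+\kappa(\nabla d,V)+\beta(\nabla p,V)-(f-\kappa Qf,V).$$
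The first and last terms on the right are $O(F\|M^{-1/2}\psi\|_\Gamma)$, by Hardy's inequality and (14). By (19), we may replace $d,p$ by $d_0,p_0$ at the same cost.

Now apply (16). Its main term vanishes for $p_0$, because there $\ell=\Lambda$. For $d_0$, use
$$1+\kappa\frac{\Lambda-\tilde\mu}{\tilde\mu+\mu}=\frac{\mu+\Lambda}{\tilde\mu+\Lambda},$$
which follows from $\kappa=(\tilde\mu^2-\mu^2)/(\tilde\mu^2-\Lambda^2)$. We obtain
$$\Big\|M^{1/2}\Big(\phi-\frac{\mu+\Lambda}{\tilde\mu+\Lambda}\theta\Big)\Big\|_\Gamma\le CF.\tag{23}$$
The quotient in (23) and its inverse are uniformly bounded. Combining (20) and (23) gives
$$\Big\|M^{-1/2}\Big(\tilde\mu\,\frac{\tilde\mu+\Lambda}{\mu+\Lambda}+w\Lambda\Big)\phi\Big\|_\Gamma\le CF.$$

On an eigenspace $\Lambda=\lambda>0$, the operator in parentheses equals $\lambda\Phi(\zeta,1/(\tau\lambda^2))$. By Lemma 5 and $\varepsilon\le3$, its modulus is at least $c(\varepsilon M+\tau^{-1}M^{-1})$. Using (23) again for $\theta$, we conclude that
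$$\varepsilon\|M^{1/2}\vartheta\|_\Gamma+\tau^{-1}\|M^{-3/2}\vartheta\|_\Gamma\le CF\qquad(\vartheta=\phi,\theta).\tag{24}$$

### 4.4. Return to the interior

By (19) and (22),
$$(z-\Delta)u=f_1-\kappa\nabla d_0-\beta\nabla p_0,\qquad\|f_1\|\le CF.$$
Hence (10), (15) and (24) give $\varepsilon\|\Delta u\|\le CF$.

To estimate $\|u\|$, take $v\in X$ with $\|(z-\Delta)v\|=1$. For $W=\chi e^{-y\ell}\vartheta$, (10), (15) and (17) give two bounds:
$$|(\nabla W,v)|\le C\tau\|\ell^{1/2}\vartheta\|_\Gamma,$$
$$|(\nabla W,v)|=\Big|\int_0^\infty\big\langle M^{-1}e^{-y\ell}\vartheta,\,M(\chi J\operatorname{div}v)\big\rangle\,dy\Big|\le C\|M^{-1}\ell^{-1/2}\vartheta\|_\Gamma.$$
Use the first on the spectral part $\Lambda\le\tau^{-1/2}$ of $\vartheta$, and the second on the rest. Together they give $|(\nabla W,v)|\le C\|M^{-3/2}\vartheta\|_\Gamma$. Also $|(f_1,v)|\le C\tau F$. By duality and (24),
$$\tau^{-1}\|u\|+\varepsilon\|\Delta u\|\le CF.\tag{25}$$

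It remains to absorb the lower-order terms in $F$. Suppose $\varepsilon>0$. Interpolation in (24) and (25) gives
$$\|\nabla u\|+\|M^{-1/2}\phi\|_\Gamma+\|M^{-1/2}\theta\|_\Gamma\le C(\tau/\varepsilon)^{1/2}F.$$
The same spectral splitting gives
$$\|\Lambda^{-1/2}\phi\|_\Gamma\le C\|M^{-1/2}\phi\|_\Gamma+C\tau^{-3/4}\|M^{-3/2}\phi\|_\Gamma.$$
Consequently,
$$F\le\|f\|+C\big((\tau/\varepsilon)^{1/2}+\tau^{1/4}\big)F.$$
So there are $\tau_0,\eta_0>0$ such that (9) holds whenever $\tau\le\tau_0$ and $\varepsilon\ge\eta_0\tau$.

### 4.5. Proof of Proposition 6

If $q\ne3$, then $\varepsilon=1$. After decreasing $\tau_0$, §§4.1 and 4.4 cover the closed unit disc for $\tau\le\tau_0$.

If $q=3$ and $|\zeta|\le e^{-\eta\tau/2}$, then
$$\varepsilon\ge c(1-|\zeta|)\ge c'\min(1,\eta\tau).$$
This is at least $\eta_0\tau$ for $\tau\le\tau_0$, once $\tau_0$ is small and $\eta$ is large.

For $\tau\ge\tau_0$, we have $L(0)=\delta_0/\tau-\Delta$ and
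$$\|(L(\zeta)-L(0))u\|\le C|\zeta|\|\Delta u\|\le C|\zeta|\|L(0)u\|.$$
Increasing $\eta$ so that $Ce^{-\eta\tau_0/2}\le\frac12$ gives (9) in this case too.

Finally, $L(0)$ is invertible, and $\varepsilon>0$ on the stated closed disc. The method of continuity gives invertibility on that disc. ∎

## 5. Stability and convergence

### Proof of Theorem 1

Take $\nu=1$, and write $\partial_\tau=(1-S)/\tau$.

*Starting values.* Let $A=-P\Delta$ be the Stokes operator, and let $v^n=(1+\tau A)^{-n}u^0$. The backward Euler energy estimate and Stokes regularity give
$$\max_n\|\nabla v^n\|^2+\tau\sum_{n\ge1}(\|\partial_\tau v^n\|^2+\|\Delta v^n\|^2)\le C\|\nabla u^0\|^2.$$
Subtracting $v$ from $u$ replaces $g,h$ by $g-Dv+\Delta v$ and $h+Bv$. We may therefore assume $u^0=0$.

Extend all sequences by zero to $n<0$. Put $r=\nabla p-Bu$, so that $r^n=Qh^n$ for $n\ge k$. Let $c^n=((1-S)^qp)^n$ for $n<k$, and $c^n=0$ otherwise. Then (3) gives
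$$\bar p=(1-w(S))p+(1-\rho S)^{-q}c.$$
Thus the sequence $f=L(S)u$ satisfies
$$f^n=\big(g-(1-w(S))r-(1-\rho S)^{-q}\nabla c\big)^n\qquad(n\ge k).$$
For $n<k$, directly $\tau\|f^n\|^2\le C\mathcal I$. The convolution kernels above are summable. So $\tau\sum_{n\le N}\|f^n\|^2\le C\mathcal D$, where $\mathcal D$ is the expression in parentheses in Theorem 1.

*The sums.* By causality, we may replace $f^n$ by zero for $n>N$. The generating functions then satisfy
$$\sum u^n\zeta^n=L(\zeta)^{-1}\sum f^n\zeta^n.$$
Parseval's identity on $|\zeta|=e^{-\eta\tau/2}$, with (4) and (9), gives
$$\tau\sum_{n=0}^N\big(\|\partial_\tau u^n\|^2+\|Du^n\|^2+\|\Delta u_\sharp^n\|^2\big)\le Ce^{\eta t_N}\mathcal D.\tag{26}$$
If $q\ne3$ and $\tau\le\tau_0$, use the unit circle instead.

*The maximum.* Summing
$$\|\nabla u_\sharp^n\|^2-\|\nabla u_\sharp^{n-1}\|^2=-\tau\big(\partial_\tau u_\sharp^n,\Delta(u_\sharp^n+u_\sharp^{n-1})\big)$$
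bounds $\max_n\|\nabla u^n_\sharp\|^2$ by a multiple of the left side of (26). This finishes the proof for $q\ne3$.

For $q=3$, put $b=(1-S)u$, so that $u=u_\sharp+Sb$. Define
$$H^n=\|\nabla b^n\|^2-(\nabla b^n,\nabla b^{n-1})+\|\nabla b^{n-1}\|^2\ge\tfrac12\|\nabla b^n\|^2.$$
Since $(1-S+S^2)b=(1-S)u_\sharp$,
$$H^n-H^{n-1}=-\tau\big(\Delta(u_\sharp^n-u_\sharp^{n-1}),\,\partial_\tau u^n-\partial_\tau u^{n-2}\big).$$
Summing and using (26) bounds $H^n$, and hence $\|\nabla u^n\|^2$. ∎

### Proof of Theorem 2

Constants may now depend on $\nu$, $T$, $C_0$ and the solution.

Define $\bar\pi$ from the exact pressure by (3). Since $(1-\rho S)^{-q}$ has a summable kernel, $\|\nabla(\pi-\bar\pi)^n\|\le C\tau^q$. Since $PU=U$, we have $DU(t_n)=\partial_tU(t_n)+O(\tau^k)$ in $L^2$. Applying $Q$ to (NS) gives
$$\nabla\pi=\nu BU+Q(f-U\cdot\nabla U).$$
For KIO, use instead $\partial_tU-\nu\Delta U+\nu BU=P(f-U\cdot\nabla U)$.

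It follows that $(e,e_p)$ solves (1)–(3) with data satisfying
$$\|g_e^n\|+\|h_e^n\|\le C\tau^q+C\sum_{i=1}^k\|\nabla e^{n-i}\|\Big(1+\sum_{j=1}^k\|\Delta e^{n-j}\|\Big).\tag{27}$$
Here we used $\|v\cdot\nabla v'\|+\|v'\cdot\nabla v\|\le C\|\Delta v\|\|\nabla v'\|$ on $X$.

Write $E_n=\mathcal E_n(e)$. The starting assumption and $\|\nabla e^j\|^2\le\|e^j\|\|\Delta e^j\|$ give $E_{k-1}\le C\tau^{2q}$. Let $\gamma=\tau^{-2}$ if $q=3$, and $\gamma=1$ otherwise. The Taylor coefficients of $(1-\zeta+\zeta^2)^{-1}$ have modulus at most one. So Young's convolution inequality gives
$$\tau\sum_{n<N}\|\Delta e^n\|^2\le C\gamma(E_{N-1}+\tau^{2q}).$$
Theorem 1 and (27) now yield
$$E_N\le C_1\Big(\tau^{2q}+\tau\sum_{n=k-1}^{N-1}E_n+\gamma E_{N-1}(E_{N-1}+\tau^{2q})\Big).$$
Enlarge $C_1$ so that $E_{k-1}\le C_1\tau^{2q}$, and let $C_2=2C_1e^{C_1T}$. In every case $\gamma\tau^{2q}\to0$ as $\tau\to0$. Take $\tau$ so small that $C_2(C_2+1)\gamma\tau^{2q}\le1$.

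If $E_n\le C_2\tau^{2q}$ for $n<N$, then the last term in parentheses is at most $\tau^{2q}$ at every level up to $N$. Gronwall's lemma gives $E_N\le C_2\tau^{2q}$, which closes the induction. The same bounds give $\tau\sum(\|g^n_e\|^2+\|h^n_e\|^2)\le C\tau^{2q}$.

Finally, apply Nečas' inequality $\|r\|_{L^2/\mathbb R}\le C\|\nabla r\|_{H^{-1}}$ to the error versions of (1) and (2′). This gives
$$\|e_p^n\|_{L^2/\mathbb R}\le C\big(\|De^n\|+\|\nabla e^n\|+\|g_e^n\|+\|h_e^n\|\big).\tag{28}$$
Squaring and summing proves the pressure estimate. ∎

## 6. The order barrier: proof of Theorem 3

Let $\Delta_D$ be the Dirichlet Laplacian. The Cosserat operator $\mathcal C=\operatorname{div}\Delta_D^{-1}\nabla$ is bounded and self-adjoint on mean-zero $L^2$. We use two known facts about its essential spectrum.

* On a smooth domain it is $\{\frac12,1\}$. This is due to Mikhlin [20]; see also [19, §1].
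* A corner or edge of opening $\omega$ contributes the interval $|\sigma-\frac12|\le|\sin\omega|/(2\omega)$ [19, Theorems 3.3 and 4.1].

In case 1 take $\sigma=\frac12$. In case 2 take $\sigma\in(0,\frac12)$ in the essential spectrum. Put
$$\zeta=1-\Big(\frac\sigma{1-\sigma}\Big)^{1/q}e^{i\pi/q}.$$
Then $(1-\sigma)(1-w(\zeta))=1$ and $0<|\zeta|<1$. In case 1, $|\zeta|=2\sin\frac\pi{2q}$. Fix $1<R<|\zeta|^{-1}$.

Let $\mathcal T$ be the bounded one-step operator acting on the last $k$ velocities and pressures, in $(H^1_0\times L^2)^k$. By Rellich's theorem, $Du^n\in L^2$ depends compactly on this state. So, modulo compact operators, (1) and (2′) read
$$u^n=\nu^{-1}\Delta_D^{-1}\nabla\bar p^n,\qquad p^n=(I-\mathcal C)\bar p^n.\tag{29}$$

Choose unit vectors $r_j\rightharpoonup0$ with $(\mathcal C-\sigma)r_j\to0$. Start from zero velocities and $p^i=\zeta^{-i}r_j$ for $i<k$. By induction in (29), for each fixed $n$,
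$$\|p^n-\zeta^{-n}r_j\|\to0\qquad(j\to\infty).$$
Thus the map from starting pressures to $p^n$ has norm at least $c|\zeta|^{-n}$. By uniform boundedness, some starting pressures make $R^{-n}\|p^n\|$ unbounded. As in (28),
$$\|p^n\|\le C_{\tau,\nu}\sum_{i=0}^k\|\nabla u^{n-i}\|.$$
So $R^{-n}\|\nabla u^n\|$ is unbounded too. Taking real or imaginary parts gives real data.

It remains to obtain smooth data in case 1. There $\mathcal C$ is a compact perturbation of a self-adjoint operator with spectrum $\{\frac12,1\}$. By (29), $\mathcal T$ is a compact perturbation of a block triangular operator with finite spectrum. Hence $\mathcal T$ has countable spectrum.

Choose $R'\in(R,|\zeta|^{-1})$ so that the circle of radius $R'$ misses this spectrum. Let $\mathcal P$ be the Riesz projection for the part outside the circle. By the lower bound just proved, $\mathcal P$ does not vanish on the states with zero velocities. By density, it is nonzero on such a state with smooth pressures. The orbit of that state grows at least like $c(R')^n$. ∎

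## 7. Growing modes: proof of Theorem 4

Let $\nu=1$. It suffices to find $0<|\zeta|<1$ and a smooth $u\ne0$ in $X$ with $L(\zeta)u=0$. Then $u^n=\zeta^{-n}u$ and $\nabla p^n=Bu^n$ solve the scheme.

### 7.1. Second order: flow through a sieve

By dilating the domain, it suffices to treat one value of $\tau$. With $w=(1-\zeta)^2$ and $|\zeta|<1$, consider
$$w(z-\Delta)u+(1-w)(zQu-\nabla\operatorname{div}u)=0,\qquad u\in H^1_0.\tag{30}$$
The principal part $-w\Delta-(1-w)\nabla\operatorname{div}$ has quadratic form $w\|\operatorname{curl}u\|^2+\|\operatorname{div}u\|^2$. This form is coercive after division by $1-\zeta$. So on a smooth domain, solutions of (30) are smooth. Applying $Q$ to (30) then gives $zQu-\nabla\operatorname{div}u=wBu$, and hence $L(\zeta)u=0$.

*Step 1: a limit problem.* Let $O$ be the disc of radius two, $\Sigma$ the unit circle, and $O_*=O\setminus\Sigma$. We solve (30) in $O_*$ with $u\in H^1_0(O_*)$, but with $Q$ the gradient projection of $O$. Integrals over $\partial O_*$ count both sides of $\Sigma$.

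In polar coordinates $(r,\vartheta)$, let $\mathcal H$ be spanned by the piecewise gradients of
$$1_{r<1}\,r\cos\vartheta,\qquad1_{r>1}\,r\cos\vartheta,\qquad1_{r>1}\,r^{-1}\cos\vartheta.$$
Separation of variables shows that $Q\mathcal H\subset\mathcal H$. A field lies in the kernel of $Q|_{\mathcal H}$ exactly when its radial component is continuous at $r=1$ and zero at $r=2$. So this kernel is spanned by the field $g_0$ equal to $\nabla(-3r\cos\vartheta)$ for $r<1$ and to $\nabla((r+4/r)\cos\vartheta)$ for $r>1$.

For $g\in\mathcal H$ and $\operatorname{Re}z>0$, solve $(z-\Delta)u=g$ in $H^1_0(O_*)$, and set
$$A(z)g=zQu-\nabla\operatorname{div}u.$$
This is a piecewise gradient in the same angular mode as $g$. Its divergence in $O_*$ is $(z-\Delta)\operatorname{div}u=0$. So $A(z)$ maps $\mathcal H$ to itself. Green's formula gives, for $g'\in\mathcal H$,
$$(A(z)g,g')=(g,Qg')+\int_{\partial O_*}\partial_{\mathbf n}u\cdot\big(Qg'-(g'\cdot\mathbf n)\mathbf n\big).\tag{31}$$

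On each component of $O_*$, the function $v=zu-g+\chi e^{-y\sqrt z}g|_{\partial O_*}$ has zero trace. As $|z|\to\infty$, (13) gives $\|(z-\Delta)v\|=O(|z|^{1/4})$. By (10) and the trace inequality,
$$\|\partial_{\mathbf n}v\|^2_{\partial O_*}\le C\|v\|_{H^1}\|v\|_{H^2}=O(1).$$
Therefore $\partial_{\mathbf n}u=-z^{-1/2}g+O(|z|^{-1})$ in $L^2(\partial O_*)$. Insert this in (31). The simple eigenvalue $0$ of $Q|_{\mathcal H}$ perturbs to an analytic eigenvalue of $A(z)$,
$$\sigma(z)=cz^{-1/2}+O(|z|^{-1}),\qquad c=\|g_0\|^{-2}\int_{\partial O_*}(g_0\cdot\mathbf n)^2>0.$$

Its eigenvector yields a nonzero solution of (30) if $w+(1-w)\sigma(z)=0$. Substitute $1-\zeta=\tau^{1/5}\xi$ with $\operatorname{Re}\xi>0$. Locally uniformly as $\tau\to0$,
$$\tau^{-2/5}\big(w+(1-w)\sigma(z)\big)\to\xi^2+c\,\xi^{-1/2}.$$
The limit vanishes at $\xi=c^{2/5}e^{2\pi i/5}$, which has positive real part. By Hurwitz's theorem, for small $\tau$ there is a root $\zeta_*$ with $0<|\zeta_*|<1$. Fix such a $\tau$.

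*Step 2: smooth domains.* We replace $\Sigma$ by tiny obstacles, in the spirit of Rauch and Taylor [21]. For large $j$, let $\Omega_j$ be $O$ minus $j$ closed discs of radius $j^{-2}$, centred at equally spaced points $a_i\in\Sigma$. Extend functions on $\Omega_j$ by zero.

The gradient projections $Q_j$ of $\Omega_j$ converge strongly to $Q$. This is clear on gradients. For $\nabla^\perp\psi$ with $\psi\in C_c^\infty(O)$, make $\psi$ constant near each obstacle. This can be done on a set of area $O(j^{-3})$ with a uniformly bounded gradient, and $Q_j$ annihilates the modified field. These two classes of fields span a dense subspace.

For $v\in H^1_0(\Omega_j)$ and $B_i=B(a_i,4/j)$, radial integration gives
$$\|v\|^2_{B_i}\le Cj^{-2}\log j\,\|\nabla v\|_{B_i}^2.$$
The discs $B_i$ cover $\Sigma$ with bounded overlap. The scaled trace inequality therefore gives
$$\|v\|_\Sigma^2\le Cj^{-1}\log j\,\|\nabla v\|^2.\tag{32}$$

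Let $G_j(\zeta)$ and $G(\zeta)$ be the Dirichlet solution operators of the principal part of (30) on $\Omega_j$ and $O_*$. They are compact on $L^2(O)$ and analytic for $|\zeta|<1$.

Suppose $f_j\rightharpoonup f$ and $\zeta_j\to\zeta$ with $|\zeta|<1$. By coercivity, $G_j(\zeta_j)f_j$ is bounded in $H^1_0(O)$. By (32), its weak limit points lie in $H^1_0(O_*)$. Testing with $C^\infty_c(O_*)$ identifies each of them as $G(\zeta)f$, and the convergence is strong in $L^2$. Hence $G_j\to G$ in operator norm, locally uniformly. Since $G$ is compact, also
$$T_j:=I+z\big(w+(1-w)Q_j\big)G_j\ \longrightarrow\ T_\infty:=I+z\big(w+(1-w)Q\big)G$$
in norm, locally uniformly.

These operators fail to be invertible exactly when the corresponding problem (30) has a nonzero solution. The operator $T_\infty(0)$ is positive definite, while $T_\infty(\zeta_*)$ is singular. By the analytic Fredholm theorem, $T_\infty$ is invertible on a small circle around $\zeta_*$.

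Suppose infinitely many $T_j$ were invertible throughout the enclosed disc. The maximum principle would then bound $T_j(\zeta_*)^{-1}$ uniformly, and $T_\infty(\zeta_*)$ would be invertible. This is a contradiction. So every $\Omega_j$ with $j$ large has a growing mode.

### 7.2. Third order: the ball

Let $Y$ be a homogeneous harmonic polynomial of degree $l$ in $\mathbb R^3$, and put
$$i_l(r)=\sum_{j\ge0}\frac{(zr^2/2)^j}{j!\,(2l+3)(2l+5)\cdots(2l+2j+1)}.$$
Then $(z-\Delta)(i_lY)=0$ and $i_{l-1}'=zr\,i_l/(2l+1)$. The field $u=(i_{l-1}(r)-i_{l-1}(1))\nabla Y$ lies in $X$ and satisfies
$$(z-\Delta)u=-z\,i_{l-1}(1)\nabla Y,\qquad\operatorname{div}u=\frac{zl}{2l+1}\,i_lY.$$
Comparing normal traces gives $Bu=z\,i_{l-1}(1)(1-\sigma_l)\nabla Y$, where
$$\sigma_l=\frac{l\,i_l(1)+i_l'(1)}{(2l+1)\,i_{l-1}(1)}=\frac l{2l+1}+O(l^{-2}),$$
uniformly for bounded $z$. Thus $L(\zeta)u=0$ whenever
$$(1-\zeta)^3=-\frac{\sigma_l}{1-\sigma_l}=-1+\frac1l+O(l^{-2}).$$
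For fixed $\tau$ and large $l$, Rouché's theorem and (8) with $s=0$ give a root $\zeta=\zeta_0e^{-\xi}$ with
$$\xi=\frac{e^{-i\pi/3}}{3l}+O(l^{-2}).$$
Since $\operatorname{Re}\xi>0$, this root lies inside the unit disc. ∎
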